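\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,enumerate}

\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\Lo}{\Lambda^{\mathrm{odd}}}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{conj}{The PS Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
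\newtheorem{exam}[lemma]{Example}

\title[The Procesi--Schacher conjecture in every degree]{The Procesi--Schacher conjecture in every degree and the optimal number of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Procesi and Schacher asked whether totally positive elements of a central simple algebra with involution, in particular of the algebra defined by generic matrices, are sums of hermitian squares. For generic matrices the answer was known to be yes in degree $2$ and no for orthogonal involutions in degree $3$. We settle the question in all degrees and for all three types of involution, and we determine the extent of the failure. Let $m$ be the degree, or half the degree in the symplectic case. Weights that are products of at most $\lfloor (m-1)/2\rfloor$ traces of hermitian squares suffice in every algebra, and for generic matrices this number cannot be lowered. In the orthogonal case the optimal number of generators for the totally positive elements is $\lceil 2^{m-1}/m\rceil$. A sharp Positivstellensatz for noncommutative polynomials on matrices of a fixed size follows.
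\end{abstract}

\maketitle

\section{Introduction}

By Artin's solution of Hilbert's 17th problem, an element of a field that is positive at all orderings is a sum of squares. For noncommutative polynomials that are positive semidefinite on matrices of all sizes, Helton \cite{Hel} obtained an analogue which does not even need denominators. On matrices of one fixed size the situation is different, and it is governed by central simple algebras with involution.

Procesi and Schacher \cite{PS} proved that a totally positive element of such an algebra is a sum of hermitian squares with weights, each weight being a product of traces of hermitian squares. They removed the weights in degree $2$ and asked whether this can always be done \cite[p.~404]{PS}. Klep and Unger \cite{KU} gave counterexamples on suitably chosen algebras of degrees $3$ and $6$; see also \cite{SS} for related work on cyclic algebras. Astier and Unger \cite{AU} reproved the theorem of Procesi and Schacher by means of signatures of hermitian forms, and answered a variant of the question in which positivity is tested at a different set of orderings.

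The algebra that matters for polynomials is the universal one, built from generic matrices. Klep, \v Spenko and Vol\v ci\v c \cite{KSV}, using ideas of Tignol, showed that the conjecture fails for the universal algebra of degree $3$ with orthogonal involution. Their proof uses that this algebra is split, and an explicit description of its centre and involution. To our knowledge no other universal counterexample was known.

We decide the universal conjecture in all cases: \emph{it holds if and only if the degree is at most $2$, or the involution is symplectic and the degree is $4$.} This is a consequence of a sharp form of the Procesi--Schacher theorem. Let $m$ denote the degree, halved in the symplectic case. \emph{In every central simple algebra with involution, weights with at most $\lfloor(m-1)/2\rfloor$ trace factors suffice, and in the universal algebra fewer do not.} We also show that the totally positive elements of the universal algebra need at least $2^{m-1}/m$ generators, and that this bound, rounded up, is exact for orthogonal involutions. Finally, we identify the fields over which the conjecture holds for all involutions of the first kind: they are the fields with the effective diagonalization property.

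Section~\ref{sec:conj} contains the definitions and the statement of the main theorem. The lower bounds are proved in Section~\ref{sec:counter} and the matching upper bounds in Section~\ref{sec:pos}. In Section~\ref{sec:nc} we apply both to noncommutative polynomials and write down explicit positive polynomials that are not sums of hermitian squares with denominators.

Our references are \cite{KMRT} for involutions, \cite{Sch} for quadratic and hermitian forms, and \cite{Row} for polynomial identities.

\section{The Procesi--Schacher Conjecture}\label{sec:conj}

Let $A$ be a central simple algebra with centre $K$ and involution $\s$. We always assume that the fixed field $F$ of $\s$ in $K$ is formally real. Put
\[
(m,\kappa)=\begin{cases}
(\deg A,\,1)&\text{if $\s$ is orthogonal},\\
(\deg A,\,2)&\text{if $\s$ is unitary},\\
(\tfrac12\deg A,\,4)&\text{if $\s$ is symplectic},
\end{cases}
\qquad d=\Bigl\lfloor\frac{m-1}{2}\Bigr\rfloor .
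\]
We call $m$ the \emph{size} of $(A,\s)$. Note that $\dim_FA=\kappa m^2$.

Let $\Trd\colon A\to F$ be the reduced trace, followed by the trace of $K/F$ in the unitary case. The \emph{involution trace form} $T(x)=\Trd(\s(x)x)$ is a nonsingular quadratic form over $F$. We fix a diagonalization
\[
T\simeq\qf{\alpha_1,\dots,\alpha_{\kappa m^2}},
\]
and for $\ve\in\{0,1\}^{\kappa m^2}$ we write $\alpha^\ve=\prod_i\alpha_i^{\ve_i}$ and $|\ve|=\sum_i\ve_i$.

\begin{defi}\mbox{}
\begin{enumerate}[\rm(1)]
\item An ordering of $F$ is a \emph{$\s$-ordering} if $T$ is positive definite there. The set of $\s$-orderings is denoted by $X_\s$.
\item An element $a=\s(a)$ is \emph{totally positive} if the form $x\mapsto\Trd(\s(x)ax)$ is positive semidefinite at all $P\in X_\s$. The set of these elements is denoted by $\Pos=\Pos(A,\s)$.
\item For $k\ge0$, let $\Sigma_k=\Sigma_k(A,\s)$ be the set of finite sums of elements
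\[
T(y_1)\cdots T(y_j)\,\s(x)x\qquad(0\le j\le k,\quad x,y_1,\dots,y_j\in A).
\]
\item Elements $a_1,\dots,a_r\in\Pos$ \emph{generate} $\Pos$ if every element of $\Pos$ is a sum of elements of the form $\s(x)a_ix$.
\end{enumerate}
\end{defi}

The first two notions are those of \cite{PS}, as formulated in \cite{KU}. The set $\Sigma_0$ consists of the sums of hermitian squares, and $\Sigma_0\subseteq\Sigma_1\subseteq\dots\subseteq\Pos$. Expanding each $T(y_i)$ in the diagonalization shows that $\Sigma_k$ is also the set of sums of elements $\alpha^\ve\s(x)x$ with $|\ve|\le k$.

\begin{theorem}[{\cite[Theorem~5.4]{PS}; see also \cite{AU}}]\label{thm:PS}
Every totally positive element is a sum of elements $\alpha^\ve\s(x)x$. In other words, $\Pos=\Sigma_{\kappa m^2}$.
\end{theorem}

\begin{conj}
$\Pos=\Sigma_0$.
\end{conj}

We now recall the universal algebras, in a form that treats the three types together. Fix a formally real field $F_0$, an integer $m\ge2$ and a number of variables $\nu\in\{1,2,\dots,\infty\}$. Let $E$ be $F_0$, $F_0(\sqrt{-1})$ or $(-1,-1)_{F_0}$, according as the type is orthogonal, unitary or symplectic. Thus $\dim_{F_0}E=\kappa$. Let $C$ be the centre of $E$, and let $N(z)=\bar zz$ be the norm. It is the sum of the squares of the coordinates of $z$ in the standard basis. Unadorned tensor products with $E$ or $C$ are over $F_0$.

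Let $Y_1,Y_2,\dots$ be $\nu$ matrices of size $m\x m$ whose entries are generic elements of $E$. This means that the coordinates of all the entries form a family $\xi$ of independent variables. Put $L=F_0(\xi)$ and let $*$ be the conjugate transpose on $M_m(E\ox L)$. The \emph{algebra of generic matrices} $\GM$ is the unital $C$-algebra generated by the $Y_\ell$ and $Y_\ell^*$. It is the free $*$-algebra in $\nu$ variables modulo the $*$-identities of $M_m(E)$. The \emph{universal algebra} $U\subseteq M_m(E\ox L)$ is the ring of central quotients of $\GM$. It is central simple, the fixed field $Z$ of its centre lies in $L$, and
\begin{equation}\label{eq:split}
(U,*)\ox_ZL\cong(M_m(E\ox L),*).
\end{equation}
In particular $(U,*)$ has size $m$ and the prescribed type. For $F_0=\R$ and the orthogonal type it is the algebra $\mathrm{USA}_m$ of \cite{KSV}.

These facts are standard \cite{PS,Row}, and they hold already for $\nu=1$. Indeed, take a matrix with symmetric part $\diag(1,\dots,m)$ whose skew part is tridiagonal with superdiagonal entries $1$. In the quaternion case let the skew part have diagonal $(\mathbf i,\mathbf j,0,\dots,0)$. This matrix and its adjoint generate $M_m(E)$ over $C$. So $\GM$ spans $M_m(E\ox L)$ over $L$ and is therefore a prime PI ring. Posner's theorem shows that $U$ is central simple, and the natural surjection from the simple algebra $U\ox_ZL$ gives \eqref{eq:split}.

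Our main result is the following.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}[\rm(1)]
\item Every algebra with involution of size $m$ satisfies $\Pos=\Sigma_d$, where $d=\lfloor(m-1)/2\rfloor$. In the universal algebra, for each type and all $F_0$ and $\nu$,
\[
\Sigma_0\subsetneq\Sigma_1\subsetneq\dots\subsetneq\Sigma_d=\Pos .
\]
In particular, the PS Conjecture holds for the universal algebra if and only if $m\le2$.
\item If $\s$ is orthogonal, then $\Pos(A,\s)$ is generated by $\lceil2^{m-1}/m\rceil$ elements. In the universal algebra, of any type, $\Pos$ is not generated by fewer elements.
\end{enumerate}
\end{theorem}

It is the combination of Theorems~\ref{thm:lower}, \ref{thm:genlower}, \ref{thm:upper} and~\ref{thm:genupper} below.

\section{The Counterexamples}\label{sec:counter}

The counterexample in \cite{KU} compares square classes in one diagonal entry of a sum of hermitian squares, using Springer's theorem. We use the same mechanism. The new point is that it can be applied directly to generic matrices, with no knowledge of the structure of $U$ or of its centre. All we use is that elements of $U$ are equivariant under conjugation by diagonal sign matrices, which we express by a grading.

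Let $e_1,\dots,e_m$ be the standard basis of $\FF_2^m$ and let $V\subset\FF_2^m$ be the subspace of vectors of even weight. Grade $F_0[\xi]$ by $V$, giving degree $e_i+e_j$ to each variable that occurs in the $(i,j)$-entry of some $Y_\ell$. For $v\in V$ let $L_v\subset L$ consist of the fractions whose numerator is homogeneous of degree $v$ and whose denominator is homogeneous of degree $0$. Then $L_0$ is a field, each $L_v$ is a one-dimensional $L_0$-vector space, and $L_vL_w=L_{v+w}$. Hence
\[
B=\{f\in M_m(E\ox L)\mid f_{ij}\in E\ox L_{e_i+e_j}\text{ for all }i,j\}
\]
is a $*$-algebra of dimension $\kappa m^2$ over $L_0$. It contains $\GM$. The central elements of $\GM$ are scalar matrices over the field $C\ox L_0$, so
\[
U\subseteq B\quad\text{and}\quad Z\subseteq L_0 .
\]
By \eqref{eq:split} a $Z$-basis of $U$ is linearly independent over $L$, and so it is an $L_0$-basis of $B$. Also by \eqref{eq:split}, the trace form of $U$ is the restriction of
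\begin{equation}\label{eq:T}
T(f)=c_0\sum_{i,j}N(f_{ij}),
\end{equation}
where $c_0=1$ in the orthogonal case and $c_0=2$ otherwise.

Fix an ordering of $F_0$ and any total order on the variables $\xi$. The resulting lexicographic order gives every nonzero element of $L$ a leading term, namely the quotient of the leading terms of a numerator and a denominator. Let $Q$ be the set of $s\in L^\x$ whose leading term is $c\mu^2$, with $c>0$ and $\mu$ a Laurent monomial. For such $s$ put
\[
\chi(s)=\deg\mu\in V.
\]

\begin{lemma}\label{lem:chi}\mbox{}
\begin{enumerate}[\rm(1)]
\item If $s,t\in Q$, then $st$ and $s+t$ lie in $Q$, with $\chi(st)=\chi(s)+\chi(t)$ and $\chi(s+t)\in\{\chi(s),\chi(t)\}$.
\item If $0\ne z\in E\ox L_v$, then $N(z)\in Q$ and $\chi(N(z))=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Leading terms are multiplicative, and positive leading coefficients cannot cancel. This gives (1). The leading monomial of a nonzero element of $L_v$ has degree $v$, and $N(z)$ is a sum of squares of such elements. So (2) follows from (1).
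\end{proof}

For $v\in V$ let $w(v)$ be the number of nonzero coordinates of $v$ in the positions $2,\dots,m$.

\begin{lemma}\label{lem:classes}\mbox{}
\begin{enumerate}[\rm(1)]
\item If $0\ne f\in B$, then $T(f)\in Q$ and $\chi(T(f))=e_i+e_j$ for some $i,j$, possibly equal.
\item For all $i\ne j$ there is $f\in U$ such that $t_{ij}:=T(f)$ satisfies $\chi(t_{ij})=e_i+e_j$.
\item If $a\in\Sigma_k(U,*)$ and $a_{11}\ne0$, then $a_{11}\in Q$ and $w(\chi(a_{11}))\le2k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:chi} to \eqref{eq:T}.

(2) Let $(f_r)$ be an orthogonal $Z$-basis of $U$ for $T$. Let $b\in B$ be the matrix with a variable of degree $e_i+e_j$ in position $(i,j)$ and zeros elsewhere. Then $\chi(T(b))=e_i+e_j$. Write $b=\sum_r\lambda_rf_r$ with $\lambda_r\in L_0$, so that $T(b)=\sum_r\lambda_r^2T(f_r)$. Since $\chi(\lambda_r^2)=0$ whenever $\lambda_r\neq0$, we get $\chi(T(f_r))=e_i+e_j$ for some $r$.

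(3) For $f\in B$ we have $(f^*f)_{11}=\sum_jN(f_{j1})$. If this is nonzero, it lies in $Q$ and its class is $e_1+e_j$ for some $j$. By (1) and Lemma~\ref{lem:chi}, $a_{11}\in Q$, and $\chi(a_{11})$ is the sum of one vector $e_1+e_j$ and at most $k$ vectors of weight at most $2$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $1\le k\le d$. In the universal algebra $U$ there is a product of $k$ traces of hermitian squares that does not lie in $\Sigma_{k-1}$. If $\nu\ge k$, one can take $T(Y_1)\cdots T(Y_k)$. In particular, for all $m\ge3$ the totally positive element $\Trd(Y_1^*Y_1)$ is not a sum of hermitian squares in $U$.
\end{theorem}

\begin{proof}
As $2k+1\le m$, we may form $t=t_{23}t_{45}\cdots t_{2k,2k+1}$. Then
\[
\chi(t)=e_2+e_3+\dots+e_{2k+1},
\]
so $w(\chi(t))=2k>2(k-1)+1$. The $(1,1)$-entry of the scalar matrix $t$ is $t$. Hence $t\notin\Sigma_{k-1}$ by Lemma~\ref{lem:classes}(3).

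If $\nu\ge k$, order the variables so that, for each $\ell\le k$, the largest variable in $Y_\ell$ occurs in position $(2\ell,2\ell+1)$. The leading monomial of $T(Y_\ell)$ is the square of this variable. So we may take $t_{2\ell,2\ell+1}=T(Y_\ell)$.
\end{proof}

The next result shows that no small set of weights will do, even if the weights need not be traces or even central.

\begin{theorem}\label{thm:genlower}
If $a_1,\dots,a_r$ generate $\Pos(U,*)$, then $r\ge2^{m-1}/m$.
\end{theorem}

\begin{proof}
Let $W$ be the set of columns $u$ with $u_i\in E\ox L_{e_i+e_1}$ for all $i$. It is an $m$-dimensional right vector space over the division algebra $E\ox L_0$. It contains the first column of every element of $B$, and $BW\subseteq W$.

Let $a\in\Pos$. By Theorem~\ref{thm:PS} and Lemmas~\ref{lem:chi} and~\ref{lem:classes}(1), we have $u^*au\in Q\cup\{0\}$ for all $u\in W$. The hermitian form $(u,u')\mapsto u^*au'$ on $W$ takes values in $E\ox L_0$. Choose an orthogonal basis $b_1,\dots,b_m$ of $W$ for it and put $c_i=b_i^*ab_i$. For $u=\sum_i b_i\lambda_i$ with $\lambda_i\in E\ox L_0$ we have
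\[
u^*au=\sum_ic_iN(\lambda_i).
\]
If this is nonzero, its class is one of the $\chi(c_i)$, by Lemma~\ref{lem:chi}. Thus the nonzero entries $(x^*ax)_{11}$, for $x\in U$, have at most $m$ different classes.

It follows that the nonzero $(1,1)$-entries of sums of elements $x^*a_ix$ have at most $rm$ different classes. On the other hand, the vectors $e_i+e_j$ span $V$. So every element of $V$ is the class of a product of elements $t_{ij}$, and these products are totally positive. Hence $rm\ge|V|=2^{m-1}$.
\end{proof}

\section{Positive Results}\label{sec:pos}

We return to an arbitrary algebra with involution $(A,\s)$ of size $m$. Hermitian forms over $(A,\s)$ are defined on finitely generated right $A$-modules. For such a form $H$, let $\dim H$ be the $F$-dimension of the module, and let $D_\infty(H)$ be the set of sums of values $H(x,x)$. We write $\qf a_\s$ for the form $(x,y)\mapsto\s(x)ay$ on $A$, and $h=\qf1_\s$. Thus $D_\infty(h)=\Sigma_0$. If $a\neq0$, the restriction $H_a$ of $\qf a_\s$ to a complement of its radical is a nonzero nonsingular form with the same values as $\qf a_\s$.

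We recall what happens over the real closure $F_P$ at an ordering $P$; see \cite[\S2]{AU} and \cite[Chapter~10]{Sch}. There are two cases.

\begin{enumerate}[\rm(a)]
\item The algebra $A\ox_FF_P$ is $M_m(E_P)$, where $E_P$ is the real division algebra of dimension $\kappa$ over $F_P$. By Morita theory, hermitian forms over $(A,\s)\ox_FF_P$ correspond to hermitian forms over $E_P$ with its conjugation. This defines the Sylvester signature $\sign_PH$. The form $h$ corresponds to a form $\qf{\eta_1,\dots,\eta_m}$ with $\eta_i=\pm1$. We normalize the correspondence so that $s_P:=\sign_Ph\ge0$. Then $s_P\le m$ and $s_P\equiv m\pmod2$. Over $F_P$ the form $T$ is isometric to $\kappa\x\qf{\eta_i\eta_j}_{i,j}$.
\item Otherwise, nonsingular hermitian forms over $(A,\s)\ox_FF_P$ are classified by their dimension. We put $\sign_PH=0$ for all $H$, and $s_P=0$. Here $h\simeq-h$ over $F_P$, so $T$ has signature $0$.
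\end{enumerate}

In both cases $\sign_P(\varphi\ox H)=\sign_P\varphi\cdot\sign_PH$ for quadratic forms $\varphi$ over $F$, and
\begin{equation}\label{eq:sign}
\sign_PT=\kappa s_P^2 .
\end{equation}
Hence $P\in X_\s$ if and only if $s_P=m$. For such $P$ we have $(A,\s)\ox_FF_P\cong(M_m(E_P),*)$, and $\Trd(\s(x)ax)$ is positive semidefinite at $P$ exactly when $a$ becomes a positive semidefinite matrix. We call $H$ \emph{positive definite} at $P\in X_\s$ if the corresponding form over $E_P$ is positive definite. In that case the values of $H$ are positive semidefinite matrices and $\sign_PH=\dim H/(\kappa m)$.

Lewis and Unger proved that a nonsingular hermitian form whose signatures all vanish is torsion in the Witt group. Together with Witt cancellation this gives the following statement.

\begin{theorem}[{\cite[Theorem~4.1]{LU}}]\label{thm:LU}
Let $H$ and $H'$ be nonsingular hermitian forms over $(A,\s)$ with the same dimension and the same signature at every ordering of $F$. Then $n\x H\simeq n\x H'$ for some $n\ge1$. In particular, $D_\infty(H)=D_\infty(H')$.
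\end{theorem}

The first upper bound comes from a polynomial relation for $T$. The polynomial is modelled on Lewis's annihilating polynomials for quadratic forms \cite{Lew}.

\begin{theorem}\label{thm:upper}
For every $(A,\s)$ of size $m$ we have $\Pos=\Sigma_d$, where $d=\lfloor(m-1)/2\rfloor$.
\end{theorem}

\begin{proof}
The numbers $m-2i$ with $0\le i\le d$ are exactly the positive integers up to $m$ that are congruent to $m$ modulo $2$. Put
\[
p(X)=\prod_{i=0}^{d}\bigl(X-\kappa(m-2i)^2\bigr)=p_+(X)-p_-(X),
\]
where $p_+$ collects the terms with positive coefficient. Then $p_+$ is monic of degree $d+1$, the polynomial $p_-$ has degree $d$, and both have nonnegative integer coefficients. Reading sums as orthogonal sums and powers as tensor powers, we obtain nonsingular hermitian forms
\[
H_\pm=p_\pm(T)\ox h .
\]
They have the same dimension, because $\dim T=\kappa m^2$ is a root of $p$. By \eqref{eq:sign},
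\[
\sign_PH_+-\sign_PH_-=p(\kappa s_P^2)\,s_P .
\]
This vanishes for every $P$: either $s_P=0$, or $s_P$ is one of the numbers $m-2i$. By Theorem~\ref{thm:LU}, $D_\infty(H_+)=D_\infty(H_-)$.

Every element $T(y_1)\cdots T(y_{d+1})\s(x)x$ is a value of the subform $T^{\ox(d+1)}\ox h$ of $H_+$. Every value of $H_-$ lies in $\Sigma_d$, as one sees by diagonalizing $T$. Hence $\Sigma_{d+1}=\Sigma_d$. So $\Sigma_d$ is closed under multiplication by values of $T$, and $\Sigma_k=\Sigma_d$ for all $k\ge d$. Now apply Theorem~\ref{thm:PS}.
\end{proof}

For $m\le2$ this recovers the positive answers of \cite{PS} and \cite[\S4]{KU} for quaternion algebras and for symplectic involutions in degree $4$.

To count generators we need a more flexible description of $\Pos$. Call a nonzero nonsingular hermitian form \emph{characteristic} if it is positive definite at every $P\in X_\s$ and has signature $0$ at every other ordering. The next lemma is a variant of the argument of \cite[\S3]{AU}.

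\begin{lemma}\label{lem:char}
If $H$ is characteristic, then $D_\infty(H)=\Pos$.
\end{lemma}

\begin{proof}
The values of $H$ are positive semidefinite at all $P\in X_\s$, so $D_\infty(H)\subseteq\Pos$. Conversely, let $0\neq a\in\Pos$. The Pfister form $\pi=\bigotimes_i\qf{1,\alpha_i}$ is positive definite on $X_\s$ and has signature $0$ elsewhere. So $H'=\pi\ox H_a$ is characteristic, and it represents $a$. The forms $(\dim H')\x H$ and $(\dim H)\x H'$ have the same dimension and the same signatures. By Theorem~\ref{thm:LU}, $a\in D_\infty(H')=D_\infty(H)$.
\end{proof}

For orthogonal involutions a small characteristic form is given by the odd exterior powers of $h$. Exterior powers of hermitian forms are developed in general by Garrel \cite{Gar}. We construct the one we need by descent.

\begin{theorem}\label{thm:genupper}
If $\s$ is orthogonal, then $\Pos(A,\s)$ is generated by $\lceil2^{m-1}/m\rceil$ elements.
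\end{theorem}

\begin{proof}
Let $(W,q)$ be a nonsingular quadratic space of dimension $m$. The space $\Lo W=\bigoplus_{j\text{ odd}}\Lambda^jW$ has dimension $2^{m-1}$ and carries the induced form $\Lo q$. If $q=\qf{q_1,\dots,q_m}$, the diagonal entries of $\Lo q$ are the products $\prod_{i\in S}q_i$ with $|S|$ odd. On the right $\End(W)$-module $\Hom(W,\Lo W)$ consider the nonsingular hermitian form
\[
H^q(f,f')=f^\dagger f'
\]
over $(\End(W),\ad_q)$, where $f^\dagger$ is the adjoint of $f$. Under the Morita equivalence that takes $h$ to $q$, the form $H^q$ corresponds to $\Lo q$.

An isometry $u$ of quadratic spaces acts on these modules by $f\mapsto(\Lo u)fu^{-1}$, compatibly with the forms $H^q$ and with conjugation by $u$ on the algebras. As only odd powers occur, $u$ and $-u$ act in the same way. Over an algebraic closure $\bar F$, every automorphism of $M_m(\bar F)$ that commutes with transposition is conjugation by an orthogonal matrix, unique up to sign. So the group of these automorphisms acts, Galois equivariantly, on the hermitian module attached to $q_0=m\x\qf1$. The algebra $(A,\s)$ is the twist of $(M_m(F),\ad_{q_0})$ by a cocycle with values in this group. Twisting $H^{q_0}$ by the same cocycle gives a nonsingular hermitian form $H$ over $(A,\s)$ with $\dim H=m2^{m-1}$.

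We claim that $H$ is characteristic. At orderings of type (b) there is nothing to check. In case (a) we have $(A,\s)\ox_FF_P\cong(\End(W),\ad_q)$ with $q=\qf{\eta_1,\dots,\eta_m}$. Over $F_P$ the cocycle can be taken to come from an isometry between $q$ and $q_0$ over the algebraic closure. Hence $H\ox F_P\simeq H^q$, and
\[
\sign_PH=\sign\Lo q=\tfrac12\Bigl(\prod_i(1+\eta_i)-\prod_i(1-\eta_i)\Bigr).
\]
If $P\in X_\s$, all $\eta_i$ are $1$ and $\Lo q$ is positive definite. Otherwise $0\le s_P<m$, so both signs occur and the signature is $0$. This proves the claim, and $D_\infty(H)=\Pos$ by Lemma~\ref{lem:char}.

Write $A\cong M_\ell(D)$ with $D$ a division algebra. Since $\s$ is orthogonal, Morita theory and diagonalization over $D$ split $H$ into an orthogonal sum of forms on simple $A$-modules. A simple module has dimension $m^2/\ell$, so there are $\ell\,2^{m-1}/m$ summands. Collect them into $r=\lceil2^{m-1}/m\rceil$ groups of $\ell$, filling up the last group with zero forms. Each group is a form on a module isomorphic to $A$, and so it is isometric to some $\qf{a_i}_\s$. The elements $a_1,\dots,a_r$ are values of $H$ and generate $D_\infty(H)=\Pos$.
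\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For $m=2,3,\dots,8$ the optimal number of generators in the orthogonal case is $1,2,2,4,6,10,16$.

\begin{remark}
If the generators are required to lie in the fixed field, the count becomes a problem of coding theory. Let $\gamma$ be the least number of Hamming balls of radius $1$ that cover $\FF_2^{m-1}$. Deleting the first coordinate identifies $V$ with $\FF_2^{m-1}$. For $0\neq\beta\in Z\cap\Pos(U,*)$, the classes of the nonzero entries $(\beta f^*f)_{11}$ then lie in the ball around $\chi(\beta)$. As in Theorem~\ref{thm:genlower}, at least $\gamma$ such generators are needed.

For orthogonal involutions of odd degree, $\gamma$ generators in $F$ always suffice. In this case $A$ is split and $\s=\ad_q$ with $q=\qf{1,q_2,\dots,q_m}$. The form $\bigotimes_{i\geq2}\qf{1,q_i}$ corresponds to a characteristic form. Let $\beta$ run through the products of the $q_i$ whose exponent vectors are the centres of a covering. These $\beta$ are totally positive, and up to squares each diagonal entry of $\bigotimes_{i\geq2}\qf{1,q_i}$ is an entry of some $\beta q$. So they generate $\Pos$ by Lemma~\ref{lem:char}.
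\end{remark}

Klep and Unger observed in \cite[\S3]{KU} that the PS Conjecture fails over every field with a proper semiordering. Lemma~\ref{lem:char} allows us to find the exact class of fields over which it holds for involutions of the first kind.

A formally real field $F$ is \emph{ED} if every nonsingular quadratic form over $F$ has a diagonalization $\qf{b_1,\dots,b_n}$ in which, at each ordering, the negative entries precede the positive ones \cite{War}. Number fields, $\R(t)$ and uniquely ordered fields are examples. ED fields have the strong approximation property: each clopen set of orderings is of the form $\{P\mid c>_P0\}$ for some $c\in F^\x$. We use the following theorem of Lewis, Scheiderer and Unger \cite[Theorem~3.8]{LSU}: \emph{$F$ is ED if and only if every central simple $F$-algebra with involution $\s$ of the first kind and $X_\s=\varnothing$ is weakly isotropic}, that is, has a vanishing sum of hermitian squares of nonzero elements.

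\begin{theorem}\label{thm:ED}
The PS Conjecture holds for all central simple $F$-algebras with involution of the first kind if and only if $F$ is ED.
\end{theorem}

\begin{proof}
Suppose that the conjecture holds for all these algebras. If $X_\s=\varnothing$, then $-1\in\Pos=\Sigma_0$, so $(A,\s)$ is weakly isotropic. Hence $F$ is ED.

Conversely, let $F$ be ED and let $\s$ be of the first kind. By Lemma~\ref{lem:char} it suffices to find a characteristic form whose values lie in $\Sigma_0$. The set $X_\s$ is clopen, so $X_\s=\{P\mid c>_P0\}$ for some $c\in F^\x$. The form $\qf{1,-c}\ox h$ has signature $0$ on $X_\s$ and signature $2s_P<2m$ elsewhere. So its adjoint involution on $M_2(A)$ is positive at no ordering, and is therefore weakly isotropic. Taking a nonzero column of the matrices involved, we find $x_i,y_i\in A$, not all zero, with
\[
\sum_i\s(x_i)x_i=cs,\qquad\text{where } s=\sum_i\s(y_i)y_i .
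\]
If $s\ne0$, then $\qf{1,c}\ox H_s$ is characteristic. Its values lie in $\Sigma_0$ because $s$ and $cs$ do. If $s=0$, then a multiple of $h$ is isotropic. This forces $X_\s=\varnothing$, and any nonzero hyperbolic subform of that multiple is characteristic.
\end{proof}

\begin{exam}
Theorem~\ref{thm:ED} does not extend to unitary involutions. Let $F$ be the field of Hahn series over $\R$ with monomials $x^ay^b$, where $(a,b)\in\Z[\frac12]^2$ is ordered lexicographically. Every positive element of $F$ is a square, so $F$ is uniquely ordered and ED. Let $A$ be the symbol algebra over $F(\sqrt{-1})$ with
\[
u^3=x,\qquad v^3=y,\qquad vu=\omega uv,
\]
where $\omega$ is a primitive cube root of unity. Let $\s$ be the unitary involution that fixes $u$ and $v$. Since $T(u-u^{-1})=-12$, we have $X_\s=\varnothing$ and $-1\in\Pos$.

The monomials $\mu=x^ay^bu^iv^j$ with $0\le i,j\le2$ have pairwise distinct values $(a+\frac i3,b+\frac j3)$. So each nonzero $z\in A$ has a leading term $c\mu$ with $c\in\C^\x$. The leading term of $\s(z)z$ is $|c|^2\s(\mu)\mu$, and its value determines $\mu$. Such terms cannot cancel, so no nontrivial sum of hermitian squares vanishes. Hence $-1\notin\Sigma_0$.
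\end{exam}

\section{Positive noncommutative polynomials}\label{sec:nc}

\subsection{A sharp Positivstellensatz}

We now take $F_0=\R$, so that $E$ is $\R$, $\C$ or $\HH$. Let $C\qf{\bar X,\bar X^*}$ be the free $*$-algebra in $\nu$ variables over the centre $C$ of $E$. Let $\mathfrak a_m$ be the ideal of $*$-identities of $M_m(E)$, which is the kernel of the map $X_\ell\mapsto Y_\ell$ onto $\GM$. A \emph{nonvanishing central polynomial} is a polynomial whose image in $\GM$ is central and nonzero. After multiplying the diagonal entries $\alpha_i$ of the trace form of $U$ by squares, we may assume that they lie in $\GM$. We use the same letters for polynomials that represent them.

For $E=\R$ or $\C$, and with no restriction on $\ve$, the equivalence below is the Positivstellensatz of \cite[\S5]{KU}, which goes back to \cite{PS}.

\begin{theorem}\label{thm:psatz}
Let $m\ge2$ and $d=\lfloor(m-1)/2\rfloor$. For $g=g^*\in C\qf{\bar X,\bar X^*}$ the following are equivalent:
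\begin{enumerate}[\rm(i)]
\item $g$ is positive semidefinite on all tuples of matrices in $M_m(E)$;
\item there are a nonvanishing central polynomial $c$ and polynomials $p_{i,\ve}$ such that
\[
c^*gc\equiv\sum_{|\ve|\le d}\alpha^\ve\sum_ip_{i,\ve}^*p_{i,\ve}\pmod{\mathfrak a_m}.
\]
\end{enumerate}
For every $m\ge3$ and every $\nu\geq1$, the equivalence becomes false if $d$ is replaced by $d-1$.
\end{theorem}

\begin{proof}
By \eqref{eq:T} each $\alpha_i$ is a sum of squares in $L$. Being a polynomial in $\xi$, it is nonnegative at all real points. So (ii) shows that $g$ is positive semidefinite on the dense set where $c\ne0$, and (i) follows by continuity.

Assume (i). Let $P$ be a $*$-ordering of $Z$, with real closure $R\supseteq\R$. There is an isomorphism
\[
\phi\colon(U,*)\ox_ZR\longrightarrow(M_m(E\ox R),*).
\]
Composing with entrywise conjugation in the unitary case if necessary, we may take $\phi$ to be $C$-linear. Then $\phi(g(Y))=g(\phi(Y_1),\phi(Y_2),\dots)$. This matrix is positive semidefinite by (i) and Tarski's transfer principle. Thus $g(Y)\in\Pos(U,*)$, which equals $\Sigma_d$ by Theorem~\ref{thm:upper}. Clearing central denominators gives (ii).

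For the last assertion, Theorem~\ref{thm:lower} provides a product $t\in Z$ of $d$ traces of hermitian squares with $t\notin\Sigma_{d-1}$. Choose a nonzero symmetric central $b\in\GM$ with $b^2t\in\GM$, and a symmetric polynomial $g$ that represents $b^2t$. As $b^2t$ is a sum of squares in $L$, the polynomial $g$ satisfies (i). A certificate for $g$ with $|\ve|\le d-1$ would give $t\in\Sigma_{d-1}$.
\end{proof}

\subsection{Explicit polynomials}

We give two polynomials in two variables that satisfy (i), but for which $c^*gc$ is never a sum of hermitian squares modulo $\mathfrak a_m$.

\begin{exam}
Let $E=\R$, $m=3$ and $S=X_1-X_1^*$. Consider the sextic
\[
g=SX_2^*X_2S^3+S^3X_2^*X_2S .
\]
On real $3\x3$ matrices $S^3=-\rho S$, where $\rho=S_{12}^2+S_{13}^2+S_{23}^2$. So there $g=2\rho\,(X_2S)^*(X_2S)$ is positive semidefinite.

Evaluate at generic matrices. Order the variables so that the $(2,3)$-entry of $Y_1$ is the largest and the $(1,2)$-entry of $Y_2$ is the next. Then $\chi(\rho)=e_2+e_3$. The first column of $Y_2S$ does not involve the largest variable, and only its first entry involves the next one. Hence $\sum_j(Y_2S)_{j1}^2$ has class $0$, and $\chi(g(Y)_{11})=e_2+e_3$. By Lemma~\ref{lem:classes}(3), $g(Y)\notin\Sigma_0$.
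\end{exam}

\begin{exam}
Let $E=\R$ or $\C$, let $m\ge3$, and let $S=X_1^*X_1$. For exponents $n_1,\dots,n_m$ put
\[
[n_1,\dots,n_m]=\sum_{\tau\in \mathfrak S_m}\sgn(\tau)\,S^{n_{\tau(1)}}X_2S^{n_{\tau(2)}}X_2\cdots X_2S^{n_{\tau(m)}} .
\]
Define
\[
f=[0,1,\dots,m-2,m-1],\qquad f'=[0,1,\dots,m-2,m],\qquad g=f^*f'+f'^*f .
\]
The bracket is multilinear and alternating in the powers of $S$. So the Cayley--Hamilton theorem gives $f'=\tr(S)f$ on $M_m(E)$. Thus $g=2\tr(X_1^*X_1)f^*f$ is positive semidefinite on $M_m(E)$.

Take $S$ diagonal with distinct positive entries, and let $X_2$ be the cyclic shift. Then $f$ is a monomial matrix whose nonzero entries are, up to sign, the Vandermonde determinant of the entries of $S$. Hence $f(Y)$ has nonzero determinant and is invertible in $U$. If $g(Y)$ were in $\Sigma_0$, then so would be $\tr(Y_1^*Y_1)$, contrary to Theorem~\ref{thm:lower}.
\end{exam}

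One question is left open by Theorem~\ref{thm:main}(2), where the unitary and symplectic types receive only a lower bound. What is the least number of generators of $\Pos(U,*)$ for these two types?

\begin{thebibliography}{KMRT}

\bibitem[AU]{AU} V. Astier, T. Unger, Signatures of hermitian forms, positivity, and an answer to a question of Procesi and Schacher, \emph{J. Algebra} \textbf{508} (2018), 339--363.

\bibitem[Gar]{Gar} N. Garrel, Lambda-operations for hermitian forms over algebras with involution, arXiv:2304.02617.

\bibitem[Hel]{Hel} J.W. Helton, ``Positive'' noncommutative polynomials are sums of squares, \emph{Ann. of Math.} (2) \textbf{156} (2002), 675--694.

\bibitem[K\v SV]{KSV} I. Klep, \v S. \v Spenko, J. Vol\v ci\v c, Positive trace polynomials and the universal Procesi--Schacher conjecture, \emph{Proc. London Math. Soc.} (3) \textbf{117} (2018), 1101--1134.

\bibitem[KU]{KU} I. Klep, T. Unger, The Procesi--Schacher conjecture and Hilbert's 17th problem for algebras with involution, \emph{J. Algebra} \textbf{324} (2010), 256--268.

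\bibitem[KMRT]{KMRT} M.-A. Knus, A.S. Merkurjev, M. Rost, J.-P. Tignol, \emph{The Book of Involutions}, Coll. Pub. \textbf{44}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem[Lew]{Lew} D.W. Lewis, Witt rings as integral rings, \emph{Invent. Math.} \textbf{90} (1987), 631--633.

\bibitem[LSU]{LSU} D.W. Lewis, C. Scheiderer, T. Unger, A weak Hasse principle for central simple algebras with an involution, \emph{Doc. Math.} Extra Vol. (2001), 241--251.

\bibitem[LU]{LU} D.W. Lewis, T. Unger, A local-global principle for algebras with involution and hermitian forms, \emph{Math. Z.} \textbf{244} (2003), 469--477.

\bibitem[PS]{PS} C. Procesi, M. Schacher, A non-commutative real Nullstellensatz and Hilbert's 17th problem, \emph{Ann. of Math.} (2) \textbf{104} (1976), 395--406.

\bibitem[Row]{Row} L.H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, New York--London, 1980.

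\bibitem[SS]{SS} Yu. Savchuk, K. Schm\"udgen, Positivstellens\"atze for algebras of matrices, \emph{Linear Algebra Appl.} \textbf{436} (2012), 758--788.

\bibitem[Sch]{Sch} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer-Verlag, Berlin, 1985.

\bibitem[War]{War} R. Ware, Hasse principles and the $u$-invariant over formally real fields, \emph{Nagoya Math. J.} \textbf{61} (1976), 117--125.

\end{thebibliography}
\end{document}
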